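\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist{itemsep=0pt}
\setlist[enumerate,1]{label=\upshape(\roman*)}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\fS}{\mathfrak S}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\cdeg}{cdeg}
\DeclareMathOperator{\spl}{spl}
\DeclareMathOperator{\id}{id}

\title{The Kechris--Pestov--Todor\v{c}evi\'c correspondence\\ without amalgamation}
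\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove amalgamation, directedness and countable domination from the Kechris--Pestov--Todor\v{c}evi\'c correspondence for weak Fra\"iss\'e categories. For every category with countable hom-sets we give Ramsey-type characterizations of extreme amenability, and of metrizability of the universal minimal flow, for the automorphism group of a generic limit. The assumption on hom-sets cannot be dropped. A uniform version of the correspondence holds for all small categories and gives a short proof of the Halpern--L\"auchli theorem. We also answer three questions of Barto\v{s}, Bice, Dasilva Barbosa and Kubi\'s on monoids and trees.

\emph{Keywords:} Ramsey property, generic limit, extreme amenability, weak amalgamation.

\emph{2020 AMS Subject Classification:} 22F50, 05D10, 18A30, 54H11.
\end{abstract}

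\tableofcontents

\section{Introduction}

Kechris, Pestov and Todor\v{c}evi\'c~\cite{KPT} discovered that the dynamics of a countable homogeneous structure $U$ can be read off its finite pieces. The group $\Aut(U)$ is extremely amenable (it fixes a point whenever it acts continuously on a nonempty compact Hausdorff space) exactly when the finite substructures of $U$ have the Ramsey property for embeddings. Zucker~\cite{Zucker} proved that the universal minimal flow of $\Aut(U)$ is metrizable exactly when they have finite Ramsey degrees.

Ma\v{s}ulovi\'c~\cite{MasKPT} carried the first result over to categories. Barto\v{s}, Bice, Dasilva Barbosa and Kubi\'s~\cite{BBDK} then showed that the generic object of a \emph{weak Fra\"iss\'e category} has an extremely amenable automorphism group if and only if the category has the \emph{weak Ramsey property}. A weak Fra\"iss\'e category is directed, has the weak amalgamation property, and is weakly dominated by a countable subcategory. These hypotheses make a single isomorphism type of limit generic~\cite{Kubis}. They fail for quite ordinary classes, such as the finite $C_4$-free graphs~\cite{PT}.

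The question itself needs none of them. The sequences in any category $\fS$ form a completely metrizable space, and one can ask whether comeager many of their limits have an extremely amenable automorphism group. The combinatorial side does have to change: in a directed category the weak Ramsey property implies weak amalgamation~\cite{BBDK}, and so do finite Ramsey degrees~\cite{MZ}.

The required change is small. A back-and-forth condition inside $\fS$ defines an equivalence relation on each hom-set, which we call \emph{conjugacy}. The \emph{conjugate Ramsey property} is the usual Ramsey property with finite sets of parallel arrows replaced by finite sets of conjugate arrows. Our first result is the following.

\begin{mainthm}\label{main:pointwise}
Let $\fS$ be a category with countable hom-sets. The following are equivalent.
\begin{enumerate}[label=\upshape(\alph*)]
\item $\Aut(U)$ is extremely amenable for the limit $U$ of a generic sequence in $\fS$.
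\item $\fS$ has the conjugate Ramsey property.
\end{enumerate}
\end{mainthm}

This applies to every class of finitely generated structures in a countable language. The full statement, Theorem~\ref{thm:pointwise}, extends Zucker's theorem in the same way. Example~\ref{ex:uncountable} shows that the one remaining hypothesis cannot be dropped.

When no isomorphism type is generic, it is also natural to ask for fixed points chosen coherently in all generic limits at once. This leads to a correspondence with no hypothesis. An \emph{$\fS$-flow} is a contravariant functor from $\fS$ to nonempty compact Hausdorff spaces; a precompact expansion of a class of finite structures is a typical example. The matching combinatorial condition, the \emph{local Ramsey property}, lets the arrow in the weak Ramsey property depend on the coloring.

\begin{mainthm}\label{main:uniform}
Let $\fS$ be any small category. The following are equivalent.
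\begin{enumerate}[label=\upshape(\alph*)]
\item Every $\fS$-flow has a generic fixed point.
\item $\fS$ has the local Ramsey property.
\end{enumerate}
\end{mainthm}

The precise version is Theorem~\ref{thm:uniform}. For directed categories we have
\[
\text{weak Ramsey}\ \Longrightarrow\ \text{local Ramsey}\ \Longrightarrow\ \text{conjugate Ramsey}.
\]
Neither implication reverses in general, and both do under weak amalgamation. If there is a weakly homogeneous object $U$, condition (a) of Theorem~\ref{main:uniform} says exactly that $\Aut(U)$ is extremely amenable. This recovers the theorem of~\cite{BBDK}.

The closest earlier result to Theorem~\ref{main:uniform} is due to Hadek~\cite{Hadek}, who characterized the ordinary Ramsey property by a form of K\H{o}nig's lemma, that is, by genuine fixed points in flows with finite values. There is also a parallel in set theory. Blass~\cite{Blass} characterized the prime ideal theorem in permutation models by a Ramsey property, and Ransom~\cite{Ransom} gave a sufficient Ramsey-type condition in symmetric extensions. Our use of minimal flows corresponds to the use of maximal symmetric filters in that subject, as in~\cite{HalpernLevy}. We do not treat the approximate correspondences of Melleray and Tsankov~\cite{MT} and Iyer~\cite{Iyer}.

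\medskip

Section~2 fixes the setup and Section~3 proves the two theorems. In Section~4 we deduce the Halpern--L\"auchli theorem from Theorem~\ref{main:uniform}. There we also settle, by direct arguments, the three questions posed in~\cite{BBDK}. In particular, the generic strong trees $U_M$ of that paper have extremely amenable automorphism groups.

\section{Preliminaries}

All categories are small, and composition is written as juxtaposition. The letter $k$ denotes a positive integer, identified with $\{0,\dots,k-1\}$. For $\alpha\colon a\to a'$ we put $\fS(\alpha,b)=\{f\alpha: f\in\fS(a',b)\}$. A category is \emph{directed} if any two objects have arrows into a common object.

\subsection{The setup}

A \emph{sequence} $\vec u$ in $\fS$ consists of objects $u_n$ and coherent arrows $u_n^m\colon u_n\to u_m$ for $n\le m<\omega$. Its \emph{limit} is the contravariant functor
\[
U(a)=\varinjlim_n \fS(a,u_n).
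\]
Let $u_n^\infty\in U(u_n)$ be the class of the identity. Every element of $U(a)$ has the form $u_n^\infty f$, and $u_n^\infty f=u_n^\infty g$ if and only if $u_n^mf=u_n^mg$ for all large $m$. We say that $x\in U(a)$ \emph{factors through} $\alpha\colon a\to a'$ if $x\in U(a')\alpha$.

An \emph{isomorphism} of sequences is a natural isomorphism of their limits. The stabilizers $V_n$ of the elements $u_n^\infty$ form a base at the identity for a group topology on $\Aut(U)$, and the stabilizer of every element of $U$ is open. This is the group $G(\vec u,\fS)$ of \cite[Section~2.1]{BBDK}, where it is shown to be Polish if the hom-sets are countable. For a category of finitely generated structures and embeddings, it is the usual automorphism group of the union of the sequence.

A \emph{zig-zag} in $\vec u$ consists of integers $n_0<n_1<\cdots$ and arrows $p_r\colon u_{n_r}\to u_{n_{r+1}}$ with $p_{r+1}p_r=u_{n_r}^{n_{r+2}}$. It determines an automorphism $\gamma$ with $\gamma u_{n_r}^\infty=u_{n_{r+1}}^\infty p_r$ for even $r$, and the odd $r$ give $\gamma^{-1}$. Every automorphism arises in this way, with $n_0$ prescribed and $n_1$ arbitrarily large. Hence, for $f,g\colon a\to u_n$,
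\begin{equation}\label{eq:zigzag}
\begin{gathered}
u_n^\infty f \text{ and } u_n^\infty g \text{ lie in one orbit if and only if}\\
\text{there is a zig-zag with } n_0=n \text{ and } p_0f=u_n^{n_1}g.
\end{gathered}
\end{equation}

Let $\Seq(\fS)$ be the space of all sequences, where a basic open set consists of the sequences with a given finite initial segment. It is completely metrizable. A property holds for \emph{generic} $\vec u$ if it holds on a comeager set.

\begin{remark}[Bookkeeping]\label{rem:book}
Suppose that the hom-sets are countable. Fix a countable set $A$ of objects and put $A_{\vec u}=A\cup\{u_n:n<\omega\}$. A \emph{datum} of $\vec u$ is a finite list of integers and of arrows between objects of $A_{\vec u}$. Once $A$ and all hom-sets are enumerated, every datum is named by a tuple of integers, and what a name denotes depends only on a finite initial segment of $\vec u$.

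There are countably many names. So, to show that a generic sequence meets some requirement for all its data, it suffices to treat one datum, among the sequences with a fixed initial segment containing it. In particular, it suffices that every longer segment can be prolonged to one that meets the requirement.
\end{remark}

\subsection{Weak amalgamation and Ramsey degrees}

We recall two notions from~\cite{BBDK}. An arrow $\alpha\colon a\to a'$ is \emph{amalgamable} if for all $f,g$ with domain $a'$ there are $f',g'$ with $f'f\alpha=g'g\alpha$. It is \emph{Ramsey} if for every $k$ and every finite $F\subseteq\fS(\alpha,b)$ there is an object $v$ such that each $\varphi\colon\fS(\alpha,v)\to k$ is constant on $eF$ for some $e\colon b\to v$. The \emph{weak amalgamation property} and the \emph{weak Ramsey property} say that every object is the domain of an arrow of the respective kind. The \emph{Ramsey property} says that all identities are Ramsey. In a directed category, Ramsey arrows are amalgamable \cite[Lemma~3.2]{BBDK}.

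Let a group $G$ act transitively on a set $O$. We write $\deg O$ for the least $t\in\{1,2,\dots,\infty\}$ such that for every $k$, every $\varphi\colon O\to k$ and every finite $H\subseteq O$ there is $\gamma\in G$ with $|\varphi[\gamma H]|\le t$.

\begin{fact}\label{fact:groups}
Let $G$ be a topological group, and let $\mathcal V$ be a base at the identity consisting of open subgroups.
\begin{enumerate}
\item $G$ is extremely amenable if and only if $\deg G/V=1$ for all $V\in\mathcal V$.
\item If $G$ is Polish, its universal minimal flow is metrizable if and only if $\deg G/V<\infty$ for all $V\in\mathcal V$.
\end{enumerate}
\end{fact}

Part (i) is \cite[Proposition~4.2]{KPT}, in the form given in \cite[Section~3.2]{BBDK}. Part (ii) is the main theorem of~\cite{Zucker}. It is stated there for automorphism groups of Fra\"iss\'e structures, and every group as in (ii) is of this form. The choice of $\mathcal V$ does not matter, since $V\subseteq V'$ implies $\deg G/V'\le\deg G/V$.

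\section{Main results}

We first identify the orbits in a generic limit and compute their degrees, which gives Theorem~\ref{main:pointwise}. We then prove Theorem~\ref{main:uniform} and compare the three Ramsey properties.

\subsection{The conjugate Ramsey property}

\begin{df}
A \emph{back-and-forth system} in $\fS$ is a symmetric set $\cP$ of pairs of parallel arrows such that:
\begin{enumerate}
\item[(BF)] for every $(f,g)\in\cP$ with codomain $b$ and every $h\colon b\to c$ there is $(p,q)\in\cP$ with $phf=qhg$.
\end{enumerate}
The union of all such systems is again one. We denote it by $\sim$, and call $f$ and $g$ \emph{conjugate} if $f\sim g$.
\end{df}

\begin{lemma}\label{lem:conj}
\leavevmode
\begin{enumerate}
\item Conjugacy is an equivalence relation on each hom-set, and $f\sim g$ implies $rfs\sim rgs$ whenever the composites are defined.
\item If $\fS$ has the weak amalgamation property and $\alpha$ is amalgamable, then any two arrows in $\fS(\alpha,b)$ are conjugate.
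\end{enumerate}
\end{lemma}

\begin{proof}
(i) The pairs $(f,f)$ form a back-and-forth system. So do the pairs $(rfs,rgs)$ with $f\sim g$: given $h$, apply (BF) to $(f,g)$ and $hr$.

For transitivity we check (BF) for the set of pairs $(f,g)$ such that $f\sim m\sim g$ for some $m$. Given $h$, choose $p\sim q$ with $phf=qhm$. Then choose $p'\sim q'$ with $p'qhm=q'qhg$. We get $(p'p)hf=(q'q)hg$ and $p'p\sim p'q\sim q'q$.

(ii) Let $\cP$ consist of the pairs lying in a common set $\fS(\alpha,b)$ with $\alpha$ amalgamable. Given such a pair $(f,g)$ and $h\colon b\to c$, take an amalgamable arrow $\beta$ with domain $c$. As $\alpha$ is amalgamable, there are $p,q$ with $p\beta hf=q\beta hg$, and $(p\beta,q\beta)\in\cP$.
\end{proof}

\begin{df}
A \emph{conjugate family} is a nonempty finite set of pairwise conjugate arrows. For conjugate families $F\subseteq\fS(a,b)$ and $E\subseteq\fS(b,v)$ we write
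\[
E\longrightarrow(F)_{k,t}
\]
if for every $\varphi\colon\fS(a,v)\to k$ there is $e\in E$ with $|\varphi[eF]|\le t$.

The \emph{conjugate Ramsey degree} $\cdeg\alpha$ of an arrow $\alpha$ is the least $t\in\{1,2,\dots,\infty\}$ such that for all $k$, $b$ and all conjugate families $F\subseteq\fS(\alpha,b)$ there is a conjugate family $E$ with $E\longrightarrow(F)_{k,t}$. We say that $\fS$ has the \emph{conjugate Ramsey property} if $\cdeg\id_a=1$ for every object $a$.
\end{df}

Under the amalgamation property all parallel arrows are conjugate. By compactness, the conjugate Ramsey property is then the ordinary one.

\subsection{Extreme amenability}

In the next two statements $\fS$ has countable hom-sets, $A$ is a fixed countable set of objects, $U$ is the limit of $\vec u$, and $G=\Aut(U)$.

\begin{lemma}\label{lem:orbits}
A generic $\vec u$ has the following property. For all $a\in A_{\vec u}$ and $f,g\colon a\to u_n$, the elements $u_n^\infty f$ and $u_n^\infty g$ lie in one $G$-orbit if and only if $u_n^mf\sim u_n^mg$ for some, equivalently all large, $m\ge n$.
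\end{lemma}

\begin{proof}
We first claim that a generic $\vec u$ satisfies:
\begin{enumerate}
\item[($*$)] if $a\in A_{\vec u}$ and $f,g\colon a\to u_n$ are conjugate, then there are $m>n$ and $p\sim u_n^m$ with $pf=u_n^mg$.
\end{enumerate}
Given a segment ending at $u_l$, where $l\ge n$, condition (BF) provides $p'\sim q$ with $p'u_n^lf=qu_n^lg$. Prolong the segment by $u_l^{l+1}=q$ and put $p=p'u_n^l$. The claim follows by Remark~\ref{rem:book}.

Assume ($*$), and let $f\sim g$ have codomain $u_n$. Put $n_0=n$ and choose $p_0\sim u_{n_0}^{n_1}$ with $p_0f=u_{n_0}^{n_1}g$. Given $p_r\sim u_{n_r}^{n_{r+1}}$, apply ($*$) to this pair. We obtain $p_{r+1}\sim u_{n_{r+1}}^{n_{r+2}}$ with $p_{r+1}p_r=u_{n_r}^{n_{r+2}}$. This builds a zig-zag, so $u_n^\infty f$ and $u_n^\infty g$ lie in one orbit by \eqref{eq:zigzag}. Applied to the pair $(u_n^mf,u_n^mg)$, this proves the ``if'' part.

For the converse, let $\cP$ be the set of pairs $f,g\colon a\to b$ such that $w_0^\infty f$ and $w_0^\infty g$ lie in one orbit for generic $\vec w$ with $w_0=b$. We claim that a generic $\vec u$ satisfies:
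\begin{enumerate}
\item[($**$)] if $a\in A_{\vec u}$, and $u_n^\infty f,u_n^\infty g\in U(a)$ lie in one orbit, then $(u_n^mf,u_n^mg)\in\cP$ for all large $m$.
\end{enumerate}
Fix an initial segment containing the datum $(n,f,g)$. Let $B$ be the set of its prolongations for which $u_n^\infty f$ and $u_n^\infty g$ lie in one orbit. Zig-zags are coded by sequences of integers. So by \eqref{eq:zigzag}, $B$ is the projection of a closed subset of $\Seq(\fS)\times\omega^\omega$, and is therefore obtained from closed sets by the Suslin operation. In any topological space such a set has the Baire property \cite[29.14]{Kechris}. Hence all but meager many members of $B$ have a neighborhood in which $B$ is comeager \cite[8.29]{Kechris}. If $B$ is comeager in the neighborhood given by $u_0\to\dots\to u_m$, then $(u_n^mf,u_n^mg)\in\cP$, because deleting an initial segment does not change the limit. This proves ($**$).

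It remains to see that the symmetric set $\cP$ satisfies (BF). Let $(f,g)\in\cP$ have codomain $b$, and let $h\colon b\to c$. By the Baire category theorem there is a sequence $\vec w$ with $w_0^1=h$ that satisfies ($**$) and has an automorphism $\gamma$ with $\gamma w_0^\infty f=w_0^\infty g$. Write $\gamma w_1^\infty=w_m^\infty p$ and put $q=w_1^m$. Then $w_m^\infty phf=w_m^\infty qhg$, and $w_m^\infty p$ is in the orbit of $w_m^\infty q$. After increasing $m$ we have $phf=qhg$ and, by ($**$), $(p,q)\in\cP$.
\end{proof}

\begin{prop}\label{prop:degree}
A generic $\vec u$ has the following properties for all $a,b\in A_{\vec u}$.
\begin{enumerate}
\item If $F\subseteq\fS(a,b)$ is a conjugate family and $y\in U(b)$, then $yF$ lies in a single orbit $O$. If $\deg O\le t<\infty$, then for every $k$ there is a conjugate family $E$ with $E\longrightarrow(F)_{k,t}$.
\item For every $x\in U(a)$,
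\[
\deg Gx=\min\{\cdeg\alpha : x\text{ factors through }\alpha\}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We assume throughout that $\vec u$ satisfies Lemma~\ref{lem:orbits}.

(i) Write $y=u_n^\infty h$. Since $hF$ is a conjugate family, $yF$ lies in one orbit $O$. Suppose $\deg O\le t$. By compactness of $k^O$ there is a finite $\Gamma\subseteq G$ such that every $k$-coloring of $O$ takes at most $t$ values on some $\gamma yF$ with $\gamma\in\Gamma$. Write $\gamma y=u_m^\infty e_\gamma$ and put $E=\{e_\gamma:\gamma\in\Gamma\}$. For large $m$ the set $E$ is a conjugate family, and composition with $u_m^\infty$ is a bijection from $EF$ onto $\Gamma yF$. Transferring colorings along this bijection gives $E\longrightarrow(F)_{k,t}$.

(ii) We impose two more requirements on $\vec u$, for all $a\in A_{\vec u}$ and all finite $n,k,t$.
\begin{enumerate}
\item[(R1)] If $F\subseteq\fS(\alpha,u_n)$ is a conjugate family, for some $\alpha$ with domain $a$ and $\cdeg\alpha\le t$, then there are $m\ge n$ and a conjugate family $E\ni u_n^m$ with $E\longrightarrow(F)_{k,t}$.
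\item[(R2)] For every $f\colon a\to u_n$ there is $m\ge n$ such that either $\cdeg(u_n^mf)\le t$, or $u_n^mf$ belongs to a conjugate family $F$ such that, for some $k'$, no $E$ satisfies $E\longrightarrow(F)_{k',t}$.
\end{enumerate}
Both hold generically by Remark~\ref{rem:book}. Indeed, consider a segment ending at $u_l$, where $l\ge n$. For (R1), whose datum is $(n,k,t,F)$, choose $E'\longrightarrow(u_n^lF)_{k,t}$. Prolong the segment by any member of $E'$, and put $E=E'u_n^l$. For (R2), suppose that $\cdeg(u_n^lf)>t$, as witnessed by a family $F\subseteq\fS(u_n^lf,b')$. Pick $gu_n^lf\in F$ and prolong the segment by $g$.

Suppose that $x$ factors through $\alpha$ and $\cdeg\alpha\le t$. Let $\varphi\colon Gx\to k$, extended arbitrarily to $U(a)$, and let $H\subseteq Gx$ be finite and nonempty. Every element of $Gx$ factors through $\alpha$. So for large $n$ we have $H=u_n^\infty F$ with $F\subseteq\fS(\alpha,u_n)$ a conjugate family. Take $m$ and $E$ from (R1). Some $e\in E$ satisfies $|\varphi[u_m^\infty eF]|\le t$. Since $e\sim u_n^m$, there is $\gamma\in G$ with $u_m^\infty e=\gamma u_n^\infty$. Then $|\varphi[\gamma H]|\le t$, and so $\deg Gx\le t$.

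Conversely, suppose that $\deg Gx\le t$, and write $x=u_n^\infty f$. By (i), applied with $y=u_m^\infty$, the second alternative in (R2) is impossible. So $x$ factors through an arrow $u_n^mf$ of degree at most $t$.
\end{proof}

\begin{thm}\label{thm:pointwise}
Let $\fS$ be a category with countable hom-sets, and let $U$ denote the limit of $\vec u$.
\begin{enumerate}
\item $\Aut(U)$ is extremely amenable for generic $\vec u$ if and only if $\fS$ has the conjugate Ramsey property.
\item $\Aut(U)$ has a metrizable universal minimal flow for generic $\vec u$ if and only if every object is the domain of an arrow of finite conjugate Ramsey degree.
\end{enumerate}
If $\fS$ is directed and one of the two combinatorial conditions fails, then the corresponding property of $\Aut(U)$ fails for generic $\vec u$.
\end{thm}

\begin{proof}
We use Fact~\ref{fact:groups}, noting that $G/V_n$ is the orbit of $u_n^\infty$.

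(i) Under the conjugate Ramsey property, Proposition~\ref{prop:degree}(ii) gives $\deg G/V_n=1$ for generic $\vec u$ and all $n$. Suppose instead that the property fails, as witnessed by $k$ and $F\subseteq\fS(a,b)$. Apply Proposition~\ref{prop:degree}(i) with $A=\{a,b\}$. A generic $\vec u$ with $U(b)\ne\emptyset$ has an orbit of degree greater than $1$, so its group is not extremely amenable.

(ii) Under the stated condition, a generic $\vec u$ has $\cdeg u_n^{n+1}<\infty$ for infinitely many $n$. For these $n$ we get $\deg G/V_n<\infty$, and these $V_n$ form a base. Suppose instead that all arrows with domain $a$ have infinite degree. Apply Proposition~\ref{prop:degree}(ii) with $A=\{a\}$. A generic $\vec u$ with $U(a)\ne\emptyset$ has an orbit of infinite degree.

To finish both parts, observe that for each object $c$ the set $\{\vec u:U(c)\ne\emptyset\}$ is open and nonempty, and that it is dense if $\fS$ is directed.
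\end{proof}

\begin{ex}[Countable hom-sets are needed]\label{ex:uncountable}
Let $I$ be uncountable, and write $[j]=\{-j,\dots,j\}$. The objects of $\fS$ are the functions $a\colon I\to\omega$ that are constant outside a finite set. An arrow $a\to b$ is a family of strictly increasing maps $[a(i)]\to[b(i)]$, all but finitely many of which are inclusions.

Finitely many objects and arrows involve only finitely many exceptional coordinates. Hence $\fS$ is directed and has the amalgamation property, and it has the Ramsey property by the product Ramsey theorem. So it has the conjugate Ramsey property.

Along a generic sequence the constant values of the $u_n$ tend to infinity. Some coordinate $i$ is exceptional for none of its objects and arrows, and the union of the chains in that coordinate is $(\mathbb Z,<)$. The resulting homomorphism $\Aut(U)\to\Aut(\mathbb Z,<)=\mathbb Z$ vanishes on $V_0$, so it is continuous. It is onto, because shifting coordinate $i$ alone defines an automorphism. Thus $\Aut(U)$ is not extremely amenable.
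\end{ex}

\subsection{The local Ramsey property}

From now on $\fS$ is an arbitrary category. Let $X$ be an \emph{$\fS$-flow}, that is, a contravariant functor into nonempty compact Hausdorff spaces. For $f\colon a\to b$ and $x\in X(b)$ we write $xf\in X(a)$ for the image of $x$. A \emph{subflow} is a subfunctor with nonempty closed values. By Zorn's lemma every flow has a minimal subflow.

\begin{df}
A \emph{generic fixed point} of $X$ is a subflow $K$ such that, for every object $a$ and every open cover of $X(a)$, there is $\alpha\colon a\to a'$ for which $K(a')\alpha$ lies in one member of the cover.
\end{df}

If $\fS$ is a group, this is a fixed point in the usual sense. Theorem~\ref{thm:uniform}(c) explains the name in general.

\begin{df}
An object $a$ is \emph{locally Ramsey} if the following holds.
\begin{enumerate}
\item[(LR)] Let $k$ be given, together with an object $b_{\alpha,i}$ and a finite set $F_{\alpha,i}\subseteq\fS(\alpha,b_{\alpha,i})$ for each arrow $\alpha$ with domain $a$ and each $i<k$. Then there is an object $v$ such that for every $\varphi\colon\fS(a,v)\to k$ there are $\alpha$, $i$ and $e\colon b_{\alpha,i}\to v$ with $\varphi[eF_{\alpha,i}]\subseteq\{i\}$.
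\end{enumerate}
We say that $\fS$ has the \emph{local Ramsey property} if all its objects are locally Ramsey.
\end{df}

If $\fS$ is directed, we may send all the objects $b_{\alpha,i}$, $i<k$, into one object $b_\alpha$. It is then enough to consider sets $F_\alpha\subseteq\fS(\alpha,b_\alpha)$ independent of $i$, and to ask that $\varphi$ be constant on some $eF_\alpha$. This is the weak Ramsey property, except that $\alpha$ is chosen after the coloring.

\begin{lemma}\label{lem:minimal}
Let $K$ be a minimal flow, let $C\subseteq K(a)$ be closed, and let $\alpha\colon a\to a'$. If $K(a')\alpha\not\subseteq C$, then there are $b$ and a finite $F\subseteq\fS(\alpha,b)$ such that no $x\in K(b)$ satisfies $xF\subseteq C$.
\end{lemma}

\begin{proof}
The closed sets $K'(b)=\{x\in K(b): xf\in C\text{ for all }f\in\fS(\alpha,b)\}$ form a subfunctor of $K$, and $K'(a')\ne K(a')$. By minimality some $K'(b)$ is empty. Compactness of $K(b)$ gives $F$.
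\end{proof}

\begin{prop}\label{prop:object}
The following are equivalent for an object $a$.
\begin{enumerate}
\item $a$ is locally Ramsey.
\item For every minimal flow $K$ and every cover of $K(a)$ by closed sets $C_0,\dots,C_{k-1}$ there are $\alpha\colon a\to a'$ and $i<k$ with $K(a')\alpha\subseteq C_i$.
\item Condition {\upshape(ii)} holds for covers by clopen sets.
\end{enumerate}
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii). Suppose that no $\alpha$ and $i$ work. For each pair, Lemma~\ref{lem:minimal} gives a finite $F_{\alpha,i}\subseteq\fS(\alpha,b_{\alpha,i})$ such that no point of $K(b_{\alpha,i})$ sends $F_{\alpha,i}$ into $C_i$. Take $v$ from (LR) and pick $x\in K(v)$. Color $f\in\fS(a,v)$ by the least $i$ with $xf\in C_i$. We obtain $\alpha$, $i$ and $e$ with $(xe)F_{\alpha,i}\subseteq C_i$, a contradiction.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Suppose that (LR) fails for $k$ and the sets $F_{\alpha,i}$. Let $B(v)\subseteq k^{\fS(a,v)}$ be the set of \emph{bad} colorings, those for which the conclusion of (LR) fails. It is closed and nonempty. The formula $(\varphi g)(f)=\varphi(gf)$ makes $B$ a flow. Let $K$ be a minimal subflow, and partition $K(a)$ according to the color of $\id_a$. By (iii) there are $\alpha\colon a\to a'$ and $i$ such that $\varphi(\alpha)=i$ for all $\varphi\in K(a')$. Pick $\psi\in K(b_{\alpha,i})$. For $f\alpha\in F_{\alpha,i}$ we have $\psi(f\alpha)=(\psi f)(\alpha)=i$. Taking $e$ to be the identity, we see that $\psi$ is not bad, a contradiction.
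\end{proof}

For a flow $X$ and a sequence $\vec u$ with limit $U$, put $X(\vec u)=\varprojlim_n X(u_n)$. Its points are the natural transformations $U\to X$, so isomorphisms of sequences act on these spaces. An \emph{invariant section} of $X$ over $\Omega\subseteq\Seq(\fS)$ is a choice of points $s(\vec u)\in X(\vec u)$, for $\vec u\in\Omega$, that commutes with all isomorphisms between members of $\Omega$. In particular, $\Aut(U)$ fixes $s(\vec u)$. The section is \emph{continuous} if each coordinate $s(\vec u)_n\in X(u_n)$ depends continuously on $\vec u$.

\begin{thm}\label{thm:uniform}
The following are equivalent for every category $\fS$.
\begin{enumerate}[label=\upshape(\alph*)]
\item Every $\fS$-flow has a generic fixed point.
\item $\fS$ has the local Ramsey property.
\end{enumerate}
If the hom-sets of $\fS$ are countable, they are also equivalent to:
\begin{enumerate}[label=\upshape(\alph*),start=3]
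\item Every $\fS$-flow with metrizable values has a continuous invariant section over a comeager set of sequences.
\end{enumerate}
\end{thm}

\begin{proof}
Under (a), every minimal flow is its own generic fixed point, so Proposition~\ref{prop:object}(iii) holds for all objects. Under (b), every minimal subflow is a generic fixed point by Proposition~\ref{prop:object}(ii), since an open cover of a compact Hausdorff space has a finite closed refinement.

(a)$\Rightarrow$(c). Let $K$ be a generic fixed point of $X$, and fix a metric on each $X(a)$. Let $\Omega$ be the set of all $\vec u$ for which $K(\vec u)$ is a single point $s(\vec u)$. Then $s$ is an invariant section. The projection of $K(\vec u)$ to $X(u_n)$ is the intersection of the decreasing compact sets $K(u_m)u_n^m$. So $\vec u\in\Omega$ if and only if, for each $n$, the diameters of these sets tend to $0$. It follows that $s$ is continuous.

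For fixed $n$ and $\varepsilon>0$, the condition that one of these diameters is less than $\varepsilon$ is open. It is also dense. Given a segment ending at $u_l$, where $l\ge n$, cover $X(u_l)$ by the preimages of the open $\varepsilon/3$-balls of $X(u_n)$, and prolong the segment by the arrow that $K$ provides for this cover. Hence $\Omega$ is comeager.

(c)$\Rightarrow$(b). Suppose that (LR) fails at $a$. The flow $B$ of bad colorings from the proof of Proposition~\ref{prop:object} has metrizable values. Let $s$ be a continuous invariant section of $B$ over a comeager set $\Omega$. By continuity there are a segment $a=u_0\to\dots\to u_n$ and a color $i$ such that $s(\vec z)_0(\id_a)=i$ for all $\vec z\in\Omega$ beginning with this segment. Put $\alpha=u_0^n$.

For each $f\in F_{\alpha,i}$ fix a factorization $f=f'\alpha$. For a sequence $\vec w$ with $w_0=b_{\alpha,i}$, let $\vec w^{\,f}$ be the sequence
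\[
u_0\to\dots\to u_n\xrightarrow{\,f'\,}w_0\to w_1\to\cdots.
\]
Each map $\vec w\mapsto\vec w^{\,f}$ is a homeomorphism between basic open sets. So we can choose $\vec w\in\Omega$ such that all the finitely many $\vec w^{\,f}$ lie in $\Omega$. Invariance under the shift isomorphism $\vec w^{\,f}\cong\vec w$ gives $s(\vec w)_0(f)=s(\vec w^{\,f})_0(\id_a)=i$ for every $f\in F_{\alpha,i}$. Thus $s(\vec w)_0$ is not bad, a contradiction.
\end{proof}

\subsection{Comparison with the weak Ramsey property}

\begin{prop}\label{prop:compare}
\leavevmode
\begin{enumerate}
\item A directed category with the weak Ramsey property has the local Ramsey property.
\item The local Ramsey property implies the conjugate Ramsey property.
\item In a category with the conjugate Ramsey property and the weak amalgamation property, every amalgamable arrow is Ramsey.
\end{enumerate}
In particular, the three properties coincide for directed categories with the weak amalgamation property.
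\end{prop}

\begin{proof}
For (i), use a Ramsey arrow $\alpha$ in the directed form of (LR). Part (iii) is immediate from Lemma~\ref{lem:conj}(ii).

For (ii), suppose that $F\subseteq\fS(a,b)$ is a conjugate family such that no conjugate family $E$ satisfies $E\longrightarrow(F)_{k,1}$. Let $X(v)$ be the set of maps $\psi\colon\fS(b,v)\times F\to k$ such that
\begin{itemize}
\item $\psi(e,\cdot)$ is nonconstant for every $e$;
\item $\psi(e,f)=\psi(e',f')$ whenever $e\sim e'$ and $ef=e'f'$.
\end{itemize}
This set is closed. By compactness, each conjugacy class $C\subseteq\fS(b,v)$ admits a coloring $\varphi_C\colon\fS(a,v)\to k$ that is nonconstant on $eF$ for all $e\in C$. Putting $\psi(e,f)=\varphi_C(ef)$ for $e\in C$ shows that $X(v)\ne\emptyset$. By Lemma~\ref{lem:conj}(i), the formula $(\psi g)(e,f)=\psi(ge,f)$ makes $X$ a flow.

Let $K$ be a generic fixed point of $X$. Partitioning $X(b)$ according to $\psi(\id_b,\cdot)$, we find $\beta\colon b\to b'$ and $\chi\colon F\to k$ such that $\psi(\beta,\cdot)=\chi$ for all $\psi\in K(b')$. Given $f,f'\in F$, condition (BF) yields conjugate arrows $p,q\colon b'\to d$ with $p\beta f=q\beta f'$. For any $\psi\in K(d)$ we get
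\[
\chi(f)=\psi(p\beta,f)=\psi(q\beta,f')=\chi(f').
\]
So $\chi$ is constant, contrary to the definition of $X$.
\end{proof}

\begin{ex}[The converse of (ii) fails]
Consider the directed category of nonempty finite binary words, where an arrow $a\to b$ is an occurrence of $a$ as a block of consecutive letters of $b$. Let $f,g\colon a\to b$ be occurrences at distance $j>0$, and let $h$ embed $b$ as a prefix of $c=b0^j1$. No word contains two occurrences of $c$ at distance $j$, so $phf=qhg$ is impossible. Thus conjugacy is equality, and the conjugate Ramsey property holds trivially.

On the other hand, given $\alpha\colon a\to a'$, one of the words $a'a'$ and $a'0a'$ contains two occurrences of $a'$ at odd distance. Let $F_\alpha$ consist of the two induced occurrences of $a$. Coloring occurrences by the parity of their position refutes (LR). Here a generic limit is rigid, but its alternating $2$-coloring cannot be chosen invariantly.
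\end{ex}

We now recover the correspondence of~\cite{BBDK}, with no countability assumption. Let $\fS\subseteq\fL$ be categories and let $U$ be an object of $\fL$. Put $U(a)=\fL(a,U)$ for objects $a$ of $\fS$, and $G=\Aut(U)$. Assume the following, where $f,g,h,\alpha$ denote arrows of $\fS$.
\begin{enumerate}
\item[(U0)] Every $U(a)$ is nonempty.
\item[(U1)] Any $x\in U(a)$ and $x'\in U(a')$ can be written as $yf$ and $yg$ for a single $y\in U(b)$. If $yf=yg$ for parallel $f,g$, then $y=y'h$ for some $y'$ and $h$ with $hf=hg$.
\item[(U2)] Every $x\in U(a)$ satisfies $Gx=U(a')\alpha$ for some $\alpha\colon a\to a'$.
\end{enumerate}
We topologize $G$ by the stabilizers of the elements of the sets $U(a)$, and assume that it is Hausdorff. All this holds for a matching weak Fra\"iss\'e sequence in the sense of \cite[Section~2]{BBDK}: (U1) follows from the factorization conditions, while (U0) and (U2) are cofinality and weak homogeneity.

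\begin{cor}\label{cor:homogeneous}
Under {\upshape(U0)--(U2)}, the group $G$ is extremely amenable if and only if every $\fS$-flow has a generic fixed point, if and only if $\fS$ has the weak Ramsey property.
\end{cor}

\begin{proof}
By (U0) and (U1), $\fS$ is directed. An arrow $\alpha$ as in (U2) is amalgamable. Indeed, given $f\colon a'\to b$ and $g\colon a'\to c$, conditions (U0) and (U2) provide $y\in U(b)$ and $z\in U(c)$ with $yf\alpha=zg\alpha$, and (U1) turns this into an amalgamation in $\fS$. So the last two conditions are equivalent by Theorem~\ref{thm:uniform} and Proposition~\ref{prop:compare}.

Suppose that $G$ is extremely amenable, and let $X$ be a flow. The natural transformations $\xi\colon U\to X$ form a closed subset of $\prod_a X(a)^{U(a)}$. By (U1), any finitely many of the equations $\xi(xf)=\xi(x)f$ can be satisfied, so this set is nonempty. The group $G$ acts on it continuously, so some $\xi$ is constant on orbits. The closures $K(a)$ of the sets $\xi[U(a)]$ form a subflow, and $K(a')\alpha$ is a single point for $\alpha$ as in (U2). Thus $K$ is a generic fixed point.

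For the converse we argue as in~\cite{BBDK}. Let $\varphi\colon Gx\to k$, where $Gx=U(a')\alpha$, and let $H\subseteq Gx$ be finite. The arrow $\alpha$ is Ramsey by Proposition~\ref{prop:compare}(iii). Write $H=yF$ with $y\in U(b)$ and $F\subseteq\fS(\alpha,b)$ finite, and choose $\beta\colon b\to b'$ with $Gy=U(b')\beta$. Take a Ramsey witness $v$ for $\beta F$ and $k$, and pick $z\in U(v)$. There is $e\colon b'\to v$ such that $\varphi$ is constant on $ze\beta F$. Since $ze\beta\in Gy$, this set is a translate of $H$. Now apply Fact~\ref{fact:groups}(i).
\end{proof}

\section{Applications}

\subsection{Monoids}

Regard a monoid $M$ as a category with one object. An element $\alpha$ satisfies the \emph{left equalization condition} (LE) if for all $x,y\in M\alpha$ there is $e\in M$ with $ex=ey$. It is observed in \cite[Section~4.1]{BBDK} that (LE) makes $\alpha$ a Ramsey arrow. The authors ask whether the converse holds, and whether a nontrivial left-cancellative monoid can have the weak Ramsey property. The coloring they use for special cases answers both questions, once it is applied to right multiplication by elements of $M\alpha$.

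\begin{prop}
Every Ramsey arrow of a monoid satisfies {\upshape(LE)}. A left-cancellative monoid with the weak Ramsey property is trivial.
\end{prop}

\begin{proof}
Let $\alpha$ be Ramsey and let $x,y\in M\alpha$. Right multiplication by $x$ maps $M\alpha$ into itself. By the three-set lemma~\cite{Katetov} there is $\varphi_x\colon M\alpha\to3$ such that $\varphi_x(zx)\ne\varphi_x(z)$ whenever $zx\ne z$. Define $\varphi_y$ likewise. Choose $e$ such that the coloring $(\varphi_x,\varphi_y)$ is constant on $e\{\alpha,\alpha x,\alpha y\}$. Then
\[
e\alpha x=e\alpha=e\alpha y,
\]
which gives (LE). If $M$ is left-cancellative, the first equation gives $x=1$ for all $x\in M\alpha$. So $\alpha=1$ and $M=\{1\}$.
\end{proof}

\subsection{Labeled sets and the Halpern--L\"auchli theorem}

Let $\fC$ be the following category. An object is a finite set whose points carry labels in $2^{<\omega}$. An arrow is an injection under which every label is extended, not necessarily properly. We keep one object of each isomorphism type, so $\fC$ is countable. Disjoint unions show that it is directed.

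No arrow with nonempty domain is amalgamable, since a label can always be extended in two incompatible ways. So $\fC$ does not have the weak Ramsey property.

\begin{thm}\label{thm:labeled}
The category $\fC$ has the local Ramsey property.
\end{thm}

\begin{proof}
We verify Proposition~\ref{prop:object}(ii). By pulling back covers, this condition passes from the codomain of an arrow to its domain. So it suffices to treat objects $a$ with pairwise incomparable labels, and we use induction on $|a|$. The empty object is locally Ramsey, since it has exactly one arrow to each object.

Let $a=a_0\sqcup c$, where $c$ is one point with label $\sigma$. Let $K$ be a minimal flow, and let $C_0,\dots,C_{k-1}$ be a closed cover of $K(a)$. For finite $Y\subseteq2^\omega$ and $n<\omega$, let $Y_n$ be the set $Y$ with labels $y\mapsto y{\restriction}n$. These objects form a directed system under inclusions, so
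\[
b\longmapsto\varprojlim_{Y,n}K(b\sqcup Y_n)
\]
is a flow. Let $Z$ be a minimal subflow of it. For $y\in2^\omega$ extending $\sigma$ we have $\{y\}_{|\sigma|}\cong c$, and this coordinate gives a continuous map $\pi_y\colon Z(a_0)\to K(a)$.

By the induction hypothesis, for each such $y$ there are $\alpha_y\colon a_0\to a_y$ and $i_y<k$ with $\pi_y[Z(a_y)\alpha_y]\subseteq C_{i_y}$. There are only countably many pairs $(\alpha_y,i_y)$. By the Baire category theorem there are $\alpha\colon a_0\to a_0'$, $i<k$ and a finite $\tau\supseteq\sigma$ such that
\[
D=\{y\supseteq\tau:(\alpha_y,i_y)=(\alpha,i)\}
\]
is dense in the cylinder of $\tau$. Let $\beta\colon a\to a'$ be the disjoint union of $\alpha$ and the arrow that relabels $c$ by $\tau$. We claim that $K(a')\beta\subseteq C_i$.

By Lemma~\ref{lem:minimal}, it is enough to find, for each object $b$, a point $x\in K(b)$ with $xf\in C_i$ for all $f\in\fC(\beta,b)$. By density there are a finite $Y\subseteq D$, a number $n\ge|\tau|$ and an arrow $e\colon b\to b\sqcup Y_n$ that moves the points whose labels extend $\tau$ into $Y$ and fixes all other points. Pick $z\in Z(b)$, let $z'\in K(b\sqcup Y_n)$ be its coordinate, and put $x=z'e$.

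Let $f\in\fC(\beta,b)$. Its restriction $f_0$ to $a_0$ lies in $\fC(\alpha,b)$. The labels in the image of $f_0$ are incomparable with $\sigma$, so $e$ fixes this image. Moreover, $ef$ sends $c$ to some $y\in D$. Therefore $xf=\pi_y(zf_0)\in C_i$.
\end{proof}

Unwinding (LR) gives the finite dense-matrix form of the Halpern--L\"auchli theorem~\cite{HL} for binary trees.

\begin{cor}[Halpern--L\"auchli]
For all $d,k\ge1$ and $g\colon\omega\to\omega$ there is $N$ with the following property. For every $k$-coloring of $(2^N)^d$ there are $h$ with $h+g(h)\le N$, nodes $\tau_1,\dots,\tau_d\in2^h$, and a monochromatic set $Y_1\times\dots\times Y_d$ such that every extension of $\tau_j$ of length $h+g(h)$ has an extension in $Y_j$.
\end{cor}

\begin{proof}
Let $a$ consist of $d$ points with pairwise incomparable labels. For $\alpha\colon a\to a'$, choose $h$ and $\tau_1,\dots,\tau_d\in2^h$ extending the labels of the images of these points. Form $b_\alpha$ by adding to $a'$ one new point for each extension of some $\tau_j$ of length $h+g(h)$. Let $F_\alpha\subseteq\fC(\alpha,b_\alpha)$ consist of the arrows that send, for every $j$, the $j$th point of $a$ to a new point above $\tau_j$. Take $v$ from (LR), and extend all its labels to a common length $N$. A coloring of $(2^N)^d$ then induces one of $\fC(a,v)$, and a monochromatic set $eF_\alpha$ gives the required product.
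\end{proof}

The corollary is classical. Its link with the prime ideal theorem goes back to Halpern and L\'evy~\cite{HalpernLevy}; see~\cite{Stefanovic} for the reverse direction. Partition principles for Polish spaces were used to prove it in~\cite{LHZ}. The induction above uses a special feature of $\fC$, and we do not know the answer to the following.

\begin{question}
Is the local Ramsey property preserved by products of two categories?
\end{question}

\subsection{Trees}

Fix a nonempty set $M$ of positive integers. We recall the category $\fD_M$ of \cite[Section~4.3]{BBDK} in an equivalent form. An object is a finite tree in which every node $s$ has a \emph{splitting degree} $\spl(s)\in M$. A non-terminal node $s$ has exactly $\spl(s)$ immediate successors, ordered as $s_0,\dots,s_{\spl(s)-1}$. An arrow is a map $f$ that preserves splitting degrees, sends nodes on a common level to nodes on a common level, and satisfies $f(s_i)\ge f(s)_i$.

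Omitting the degrees of terminal nodes gives a weak Fra\"iss\'e category $\mathfrak T_M$, whose generic object is denoted by $U_M$. The three assertions below are shown to be equivalent in~\cite{BBDK}. They are proved there for $|M|=1$, and the general case is the closing question of that paper.

\begin{thm}
For every $M$, the category $\fD_M$ has the Ramsey property, $\mathfrak T_M$ has the weak Ramsey property, and $\Aut(U_M)$ is extremely amenable.
\end{thm}

For a finite alphabet $\Sigma$, call $u\colon\Sigma^{<r}\to\Sigma^{<N}$ \emph{strong} if it sends words of equal length to words of equal length and $u(w\sigma)$ always extends $u(w)\sigma$. We use Milliken's theorem \cite[Corollary~1.5]{Milliken} in the following form. For all $r,h,k$ there is $N$ such that, for every $k$-coloring of the strong maps $\Sigma^{<r}\to\Sigma^{<N}$, there is a strong $u\colon\Sigma^{<h}\to\Sigma^{<N}$ for which all composites $ug$ with $g\colon\Sigma^{<r}\to\Sigma^{<h}$ strong have one color. The reduction below follows the pattern of Ma\v{s}ulovi\'c's pre-adjunctions~\cite{MasPre}. The idea is to let each letter record a splitting degree together with a direction.

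\begin{proof}
Fix $k$ and trees $S,T$ with $r$ and $h$ levels, respectively. We may assume that $S$ is nonempty and has an arrow to $T$. Let $M_0$ be the finite set of degrees occurring in $T$, and put
\[
\Sigma=\{(m,i):m\in M_0,\ i<m\}.
\]
Take $N$ from Milliken's theorem. Code the nodes of $S$ and of $T$ by words: the root gets the empty word, and $c(s_i)=c(s)(\spl(s),i)$. On each tree the coding is injective, and its image is closed under initial segments.

We now build the Ramsey witness $R$. Choose a tree $W$ in $\fD_M$ having terminal nodes $z_m$, for $m\in M_0$, all on one level and with $\spl(z_m)=m$. If $|M_0|=1$, a single node will do. Otherwise $M$ has an element $m^*\ge2$, and we use a tall enough complete $m^*$-ary tree with suitable degrees at its terminal nodes. Take a copy $W_w$ of $W$ for each $w\in\Sigma^{<N}$, and write $[w,m]$ for its node $z_m$. When $|w|<N-1$, make the root of $W_{w(m,i)}$ the $i$th immediate successor of $[w,m]$, for each $i<m$.

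The result is a tree $R$ in $\fD_M$. The node $[w,m]$ has degree $m$, and its level depends only on $|w|$. If $w'$ extends $w(m,i)$, then $[w',m']\ge[w,m]_i$. Consequently, every strong $u\colon\Sigma^{<r}\to\Sigma^{<N}$ defines an arrow
\[
\Phi_S(u)\colon S\to R,\qquad s\mapsto[u(c(s)),\spl(s)].
\]
In the same way, a strong $u\colon\Sigma^{<h}\to\Sigma^{<N}$ defines $\Phi_T(u)\colon T\to R$.

Next, every arrow $f\colon S\to T$ extends to a strong map $\hat f\colon\Sigma^{<r}\to\Sigma^{<h}$. Let $n_j$ be the level of $T$ that receives level $j$ of $S$. On codes put $\hat f(c(s))=c(f(s))$. Since $f$ preserves degrees and $f(s_i)\ge f(s)_i$, the word $c(f(s_i))$ extends $c(f(s))(\spl(s),i)$, as required. If $w\sigma$ is not the code of a node of $S$, let $\hat f(w\sigma)$ be, recursively, any extension of $\hat f(w)\sigma$ of length $n_{|w|+1}$. By construction,
\[
\Phi_T(u)\,f=\Phi_S(u\hat f)
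\]
for every strong $u\colon\Sigma^{<h}\to\Sigma^{<N}$.

Given $\varphi\colon\fD_M(S,R)\to k$, apply Milliken's theorem to the coloring $\varphi\circ\Phi_S$, and let $u$ be the resulting strong map. By the last identity, $\varphi$ is constant on $\Phi_T(u)\,\fD_M(S,T)$.
\end{proof}

\end{document}
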